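\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\CC}{\widehat{\mathbb{C}}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\Sh}{Sh}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}

\title{Compactness for Bicritical Rational Maps:\\ Capture Components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{capture component} is a hyperbolic component of bicritical rational maps in which both critical points are attracted to the same cycle, while only one of them lies in the immediate basin. Nie and Pilgrim asked whether such a component can be bounded in moduli space, and whether it can be unbounded.

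We call a capture component \emph{detached} if the Fatou component of the captured critical point touches none of its forward images, and we prove that every detached component is bounded. This holds in every degree and period, and the periodic Fatou components are allowed to touch. For quadratic maps of period two, whose Julia sets are gaskets, it follows that all but $O(2^{m/2})$ of the roughly $2^m$ capture components of generation $m$ are bounded. The components that are not detached remain undecided.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
A rational map of degree $d\geq 2$ is \emph{bicritical} if it has exactly two critical points. The M\"obius conjugacy classes of such maps form a moduli space $\cM_d$, which Milnor identified with $\C^2$ \cite{mil93,mil00}. For $d=2$ this is the moduli space of all quadratic rational maps.

The hyperbolic components of $\cM_d$ are sorted by the position of the critical points \cite{rees90,mil93,mil00}. Both may lie in the basin of one attracting fixed point. They may lie in different components of the immediate basin of one cycle (type B, \emph{bitransitive}). They may be attracted to one cycle with only one of them in the immediate basin (type C, \emph{capture}). Finally, they may be attracted to different cycles (type D, \emph{disjoint}).

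A component is \emph{bounded} if its closure in $\cM_d$ is compact. Components with an attracting fixed point, and certain bitransitive components, are unbounded by a criterion of Makienko \cite{mak00}. Epstein \cite{eps00} proved for $d=2$ that a component of type D is bounded when both periods are at least two, and Nie and Pilgrim \cite{np} extended this to all $d$. Both proofs extract a rescaling limit from a divergent sequence, and show that it has too few critical points to account for the two cycles. A capture component supplies only one cycle. At the end of their introduction, Nie and Pilgrim leave open whether capture components can be bounded, and whether they can be unbounded.

In arbitrary degree, McMullen \cite{mcm95} conjectured that hyperbolic components with Sierpi\'nski carpet Julia sets are bounded, and Dudko and Luo \cite{dl} proved this for disjoint type. Luo \cite{luo} studied convergence along the special sequences that he calls quasi post-critically finite. In a carpet no two Fatou components touch. Our main interest is the opposite situation. For instance, for a quadratic capture of period two, any two Fatou components are joined by a finite chain of touching ones \cite{ay,lz}.

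\paragraph{Detached components.}
Two distinct Fatou components \emph{touch} if their closures meet. We will forbid only one kind of contact, namely between the Fatou component of the captured critical point and its own forward images. A precise definition is given in Section \ref{sec:results}.

\subsection{Summary of results}
We prove that every detached capture component is bounded (Theorem \ref{thm:bounded}). There is no restriction on how the multiplier approaches the unit circle, or on how the captured critical value approaches the Julia set. The theorem follows from uniform bounds on cross-ratios of points in the Julia set (Theorem \ref{thm:cross}). In degree two and period two it applies to all capture components except a proportion that is exponentially small in the generation (Corollary \ref{cor:two}).

This answers the first part of the question of Nie and Pilgrim. It falls short of a full answer to the second: we show that an unbounded capture component cannot be detached, but we do not decide whether one exists.

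\section{Statement of results}\label{sec:results}
Fix a capture component $\cH\subset\cM_d$, and let $n$ be the period of the attracting cycle. A fixed Fatou component containing a critical point of local degree $d$ is completely invariant, so $n\geq2$.

\paragraph{The center.}
The standard surgery in the two critical Fatou components shows that $\cH$ contains a postcritically finite map $f$, its \emph{center}; see \cite{rees90,mil12}. Let $J$ be the Julia set of $f$ and $P$ its postcritical set. In the dynamical plane, \emph{component} will mean Fatou component of $f$. Pilgrim \cite[Theorem 1.1]{pil} proved that, for a postcritically finite bicritical map not conjugate to a polynomial, every Fatou component is a Jordan domain. This applies to $f$.

Let $U_i=f^i(U_0)$, with $i$ taken modulo $n$, be the periodic components, where $U_0$ contains a critical point. Let $V_0$ be the component containing the other critical point. The \emph{generation} of a component $V$ is the least $k\geq0$ for which $f^k(V)$ is periodic. We call $V$ \emph{precritical} if $f^k(V)=V_0$ for some $k\geq0$. A point of $J$ is \emph{buried} if it lies on the boundary of no component.

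\begin{definition}
The capture component $\cH$ is \emph{detached} if $\ov{V_0}\cap\ov{f^k(V_0)}=\emptyset$ for all $k\geq1$.
\end{definition}

\paragraph{Marked maps.}
If $g$ represents a point of $\cH$, then by \cite{mss} there is an orientation preserving homeomorphism $h$ of $\CC$ with $h(J)=J(g)$ and $h\circ f=g\circ h$ on $J$. We call $(g,h)$ a \emph{marked map}. The map $h$ need not be a conjugacy inside the components, but it respects the induced dynamics on the set of components, including degrees. The center is fixed throughout, and \emph{no constant will depend on the marked map}. This includes the constants implied by $O$, $\lesssim$ and $\asymp$.

\subsection{Main result 1: Boundedness}
\begin{theorem}\label{thm:bounded}
For every $d\geq2$, every detached capture component has compact closure in $\cM_d$.
\end{theorem}

If $J$ is a carpet, the hypothesis holds trivially. For $d=n=2$ the two periodic components always touch, so that $J$ is never a carpet. The next statement shows that the hypothesis is nevertheless typical. By the generation of $\cH$ we mean that of $f(V_0)$.

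\begin{cor}\label{cor:two}
The number of capture components of period two and generation $m$ in $\cM_2$ is of order $2^m$, and all but $O(2^{m/2})$ of them are bounded.
\end{cor}

\subsection{Main result 2: Uniform geometry}
\begin{theorem}\label{thm:cross}
Let $\cH$ be detached, and let $z_1,\dots,z_4$ be distinct buried points of $J$. As $(g,h)$ ranges over all marked maps, the cross-ratio of $h(z_1),\dots,h(z_4)$ stays in a compact subset of $\C\setminus\{0,1\}$.
\end{theorem}

The proofs have three ingredients. The first is topological: each $U_i$ meets the other periodic components in at most one point (Section \ref{sec:contacts}). This allows us to surround $U_0$ by a backward invariant domain that is pinched at finitely many points (Section \ref{sec:cells}). For a marked map, we let $\ell$ be the hyperbolic distance in this domain between the critical point and its first return.

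The second ingredient bounds capacities between subsets of the Julia set by $O(1+\ell)$ (Section \ref{sec:cap}). We measure degeneration by the largest member $W$ of a finite list of capacities, and pull back a partition of unity to obtain $W\leq W/2+O(1+\ell)$. The principle that a large degeneration can be contradicted by its own pullback comes from Kahn \cite{kahn}, and is also used in \cite{dl}. We need none of the estimates of those papers.

The third ingredient is a quantitative form of Fatou's argument that an attracting cycle attracts a critical point. Together with the capacity bounds it gives $\ell\leq\log(1+\ell)+O(1)$ (Section \ref{sec:ell}). The theorems and the corollary are deduced in Section \ref{sec:proofs}.

\section{Contacts between Fatou components}\label{sec:contacts}
The map $f$ is a local homeomorphism at each point of $J$, and a Jordan domain has only one access to each boundary point. Hence \emph{two components that touch have distinct images}. Note also that $f$ is injective on $\ov V$ unless $V$ is $U_0$ or $V_0$.

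The first lemma holds for every capture component. For $d=n=2$ it is known; see \cite{ay}.

\begin{lemma}\label{lem:root}
There is a point $x_0\in\partial U_0$, fixed by $f^n$, such that $\ov{U_i}\cap\ov{U_k}\subset\{x_i\}$ for $i\neq k$, where $x_i=f^i(x_0)$.
\end{lemma}

\begin{proof}
For $i\ne k$, the map $f$ is injective on $\partial U_i\cap\partial U_k$, since one of the indices is not $0$. So $f^n$ is an injective expanding self-map of this compact set. The set is therefore finite \cite{ck}, and consists of periodic points.

Form a graph $G$ whose vertices are these contact points and the superattracting points $o_i\in U_i$. Its edges are the internal rays from each $o_i$ to the contact points on $\partial U_i$. Then $f$ acts on $G$ as an automorphism. It suffices to show that $o_0$ has valence at most one. Indeed, $x_0$ is then the contact point on $\partial U_0$, or any fixed point of $f^n$ on $\partial U_0$ if there is no contact point.

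Suppose the valence is at least two. Let $G_0$ be the connected piece of $G$ containing $o_0$, and let $q$ be its period. It contains $n/q\geq2$ of the points $o_i$, and $f^q$ permutes them cyclically. Among these points, one that is farthest from $o_0$ in the graph metric is not a cut vertex, because each contact point is adjacent to at least two of the $o_i$. By transitivity, $G_0\setminus\{o_0\}$ is connected.

Let $\iota$ generate the deck group of $f$, a cyclic group of order $d$ fixing the two critical points. Since $f$ is injective on $G_0$, the $d$ connected sets $\iota^s(G_0)\setminus\{o_0\}$ are pairwise disjoint. Let $\Theta\subset\mathbb{R}/\mathbb{Z}$ be the set of angles of the edges at $o_0$. It follows that the sets $\Theta+s/d$ are pairwise disjoint and unlinked. Their convex hulls in the disk are then disjoint, so they miss the origin, and $\Theta$ lies in an arc of length less than $1/d$.

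Consequently $f$ preserves the cyclic order of the edges at $o_0$. It does so at every other vertex as well, being a local homeomorphism there. The automorphism of $G_0$ given by $f^q$ therefore extends to a periodic orientation preserving homeomorphism of the sphere, which is conjugate to a rotation. The point $o_0$ has period $n/q\geq2$, so this is the order of the rotation. Thus $f^n$ fixes every edge of $G_0$, and $\Theta$ consists of fixed angles of multiplication by $d$. Distinct fixed angles differ by at least $1/(d-1)$, a contradiction.
\end{proof}

We measure angles on $\partial U_0$ so that $x_0$ has angle $0$, and transport them to $\partial U_i$ by $f^{n-i}$, for $0<i<n$. \emph{From now on $\cH$ is detached.} An \emph{ear} of $U_i$ is a non-periodic component touching $U_i$. Let $U_i^+$ be the union of $\ov{U_i}$ and the closures of its ears.

\begin{lemma}\label{lem:detached}
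\begin{enumerate}
\item The closures of two distinct components share at most one point.
\item A precritical component touches no periodic component and no other precritical component.
\item $U_i^+\cap U_k^+\subset\{x_i\}$ for $i\neq k$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Since $U_0$ and $V_0$ do not touch, $f$ is injective on the intersection of any two closures. Iterate until both components are periodic, and use Lemma \ref{lem:root}.

2. Otherwise a suitable iterate would make $V_0$ touch one of its forward images.

3. No non-periodic component has $x_i$ on its boundary. Otherwise it would have the same image, under some iterate of $f^n$, as a periodic component touching it at $x_i$.

An ear $V$ of generation $m$ is not precritical, so $f^m$ is injective on $\ov V$. By Lemma \ref{lem:root}, all components of generation at most $m$ that touch $V$ do so at a single point $y(V)$. Let $V$ be an ear of $U_i$. If $V$ touches $U_k$, then $y(V)\in\partial U_i\cap\partial U_k$. If $V$ touches an ear $V'$ of $U_k$ of generation at most $m$, then $V'$ touches $U_i$ at $y(V)$, so again $y(V)=y(V')\in\partial U_i\cap\partial U_k$. In both cases $y(V)=x_i$, which is impossible. The remaining cases follow by exchanging $i$ and $k$.
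\end{proof}

\section{Pinched neighborhoods}\label{sec:cells}
Distances in the plane of $f$ are spherical. We use the standard consequences of hyperbolicity. The set $J$ has zero area, the diameters of the components tend to zero, and $r_j(z)=\|Df^j(z)\|^{-1}$ tends to zero uniformly on $J$. Consider a fixed compact connected set in the universal cover of $\CC\setminus P$, whose projection meets $J$. By the Koebe theorem, each of its pullbacks by $f^j$ has diameter $O(r_j(z))$, for every $z\in J$ in that pullback, and $r_j$ varies there by a bounded factor.

\subsection{Construction of cells}
\begin{lemma}\label{lem:N}
There are pairwise disjoint simply connected domains $N_i\supset\ov{U_i}\setminus\{x_i\}$, with $x_i\notin N_i$ and $N_i\cap P=\{o_i\}$, such that:
\begin{enumerate}
\item the pullback of $N_{i+1}$ containing $U_i$ lies in $N_i$;
\item $N_i$ contains the closures of all but finitely many ears of $U_i$;
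\item $N_i\setminus U_i$ lifts to a relatively compact subset of the universal cover of $\CC\setminus P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the quotient torus of $f^n$ at $x_0$. By Lemma \ref{lem:detached}, the sets $U_k^+$ containing $x_0$ project to disjoint continua, each containing the closed curve given by an internal ray. Choose a smooth essential simple closed curve in the gap that follows $U_0^+$ counterclockwise. If no periodic components touch, there are no ears, and this gap is just the projection of the outside of $\ov{U_0}$.

The curve lifts to an invariant arc ending at $x_0$. Its images under $f^i$, $0\le i<n$, cut neighborhoods of the points $x_i$ into disjoint sectors, one containing each germ of $U_i^+\setminus\{x_i\}$. These sectors are permuted by $f$ near their vertices.

By expansion, $\ov{U_0}$ has arbitrarily small Jordan neighborhoods that contain their own pullback along the cycle. Pull one back to neighborhoods of $\ov{U_{n-1}},\dots,\ov{U_1}$. From the neighborhood of $\ov{U_i}$ remove $x_i$ and the arcs bounding the sector of $U_i^+$, and let $N_i$ be the remaining piece containing $U_i$.

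If the neighborhoods are small, the arcs cross them, and they overlap only close to the points $x_i$. This gives disjointness and property 3. Invariance of the arcs gives property 1. The arcs miss all ears, which gives property 2.
\end{proof}

Call a set \emph{saturated} if it contains every component that it meets. For saturated $X$ we have $g^{-1}(h(X))=h(f^{-1}(X))$. Put
\[
Y_i=(\CC\setminus N_i)\ \cup\ \bigcup\{\ov V:\ V\neq U_i,\ \ov V\not\subset N_i\}.
\]
This set is closed and connected. Let $\cN_i$ be the connected piece of $\CC\setminus Y_i$ containing $U_i$. It is a saturated simply connected domain.

The pullback of $\cN_{i+1}$ containing $U_i$ lies in $\cN_i$. Indeed, it is open, saturated and contained in $N_i$. Any component $V\ne U_i$ in it has $\ov{f(V)}\subset N_{i+1}$, hence $\ov V\subset N_i$. So the pullback misses $Y_i$.

\begin{definition}
The \emph{cells of level $j$} are the connected pieces of $f^{-j}(\bigcup_i\cN_i)$. Each contains exactly one component $V$ of generation at most $j$, and is denoted $\cN^j(V)$.
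\end{definition}

The cells of one level are disjoint, saturated and simply connected. The cells $\cN^j(V)$ decrease with $j$, and by Lemma \ref{lem:N}(3) they lie within distance $o(1)$ of $V$, uniformly in $V$. The map $f:\cN^{j+1}(V)\to\cN^j(f(V))$ is an isomorphism unless $V$ is $U_0$ or $V_0$. In those two cases it has degree $d$ and one critical point. The same holds for $g$ on the images of the cells under $h$.

\paragraph{Sheets and lobes.}
The access to $x_i$ through $U_i$ defines a prime end of $\cN^k(U_i)$. Suppose that $f^j$ maps a cell of level $k+j$ onto $\cN^k(U_i)$. The preimages of this prime end cut the circle of prime ends of that cell into closed arcs, which we call the \emph{sheets} of $f^j$. By Lemma \ref{lem:N}(3), the impression of a sheet is a continuum of diameter $O(r_j)$. The sheets for $k=0$ are called \emph{lobes}. Each lobe of $\cN^j(V)$ lies over an arc of $\partial V$ with the same endpoints. Since $h$ is a homeomorphism of the sphere, it transports prime ends, sheets and lobes.

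Let $c\in h(U_0)$ be the critical point of $g$. For $j\geq n$, the \emph{center} of $h(\cN^j(U_0))$ is $c$, and the center of $h(\cN^j(U_i))$, $0<i<n$, is the point that $g^{n-i}$ maps to $c$. The $d$-fold symmetry about $c$ gives:
\begin{equation}\label{eq:half}
\begin{minipage}{0.85\textwidth}
A union of consecutive lobes, lying over an arc of angular length at most $1/d$, has harmonic measure at most $1/2$ from the center.
\end{minipage}
\end{equation}

\subsection{The Schwarz lemma at the attracting point}
Put $D_k=h(\cN^{kn}(U_0))$. Then $g^n:D_{k+1}\to D_k$ has degree $d$ and the single critical point $c$. Let $a$ be its attracting fixed point and let $v=g^n(c)$. Write $\rho_k$ for the hyperbolic distance in $D_k$, of curvature $-1$, and set
\[
R_k=\rho_k(a,c),\qquad \ell_k=\rho_k(c,v),\qquad \ell=\ell_0 .
\]
Both sequences are nondecreasing. Let $e^{\kappa_k}\geq1$ be the ratio of the conformal radii of $D_k$ and $D_{k+1}$ at $a$.

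\begin{lemma}\label{lem:schwarz}
There is a constant $C=C(d)$ such that $R_{k+1}\leq R_k+C$ and $\ell_{k+1}\leq\ell_k+C$. If $R_0\geq1$, then $\kappa_k\leq Ce^{-2R_0}$.
\end{lemma}

\begin{proof}
Write $R=R_{k+1}$ and $\kappa=\kappa_k$, and suppose first that $R\geq1$. In Riemann coordinates centered at $c$ and $v$, the map $g^n$ is $z^d$. Its hyperbolic derivative at $a$ is therefore $d\sinh s/\sinh(ds)$, where $e^{-s}=\tanh(R/2)$. This derivative also equals $|(g^n)'(a)|e^{-\kappa}<e^{-\kappa}$. Hence $\kappa\lesssim s^2\asymp e^{-2R}$, which proves the last claim.

In suitable Riemann coordinates centered at $a$, the inclusion $D_{k+1}\subset D_k$ has the form $\phi(z)=ze^{-Q(z)}$, with $\Re Q\geq0$ and $Q(0)=\kappa$. So
\[
|\phi(z)-z|\leq|Q(z)|\leq\frac{2\kappa}{1-|z|}.
\]
Thus $\phi$ moves points with $(1-|z|)^2\geq4\kappa$ by a bounded hyperbolic distance. Moreover $\phi$ fixes $0$ and does not increase distances. For any fixed $C'$, it follows that $\rho_{k+1}\leq\rho_k+O(1)$ on the $\rho_{k+1}$-ball of radius $R+C'$ about $a$. This conclusion is trivial if $R<1$.

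Apply it to the pair $a,c$ to get the first inequality. Then $\rho_{k+1}(a,v)\leq R_{k+2}\leq R+O(1)$, so it also applies to the pair $c,v$.
\end{proof}

Since $\rho_k(g^{sn}(c),g^{(s+1)n}(c))\leq\ell_{k+s}$, we obtain the following, for any fixed level $j_0\geq n$:
\begin{equation}\label{eq:cluster}
\begin{minipage}{0.85\textwidth}
The points $g^s(c)$, $s\leq j$, that belong to $h(\cN^{j_0}(U_i))$ lie within hyperbolic distance $C_j(1+\ell)$ of its center.
\end{minipage}
\end{equation}

\section{Capacity estimates}\label{sec:cap}
A \emph{test function} is a continuous function $w\in W^{1,2}(\CC)$, and $\cE(w)=\int|\nabla w|^2$ is its Dirichlet integral. For disjoint closed sets $E_0,E_1\subset J$ put
\[
\capa(E_0,E_1)=\inf\{\cE(w):\ w=0\text{ on }h(E_0),\ w=1\text{ on }h(E_1)\}.
\]

\begin{definition}
The \emph{shadow} of a closed set $E\subset J$ is the closed set
\[
\Sh(E)=E\cup\bigcup\{\ov V:\ \cN^j(V)\cap E\neq\emptyset\text{ for all large }j\}.
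\]
The pair $(E_0,E_1)$ is \emph{separated} if the two shadows are disjoint and no closure of a precritical component meets both.
\end{definition}

Only finitely many components exceed a given size. Hence, for large $j$, every cell of level $j$ that meets $E$ lies in any prescribed neighborhood of $\Sh(E)$. The aim of this section is the following bound.

\begin{prop}\label{prop:cap}
For each separated pair there is a constant $C$ such that $\capa(E_0,E_1)\leq C(1+\ell)$ for all marked maps.
\end{prop}

\subsection{A partition of unity}\label{sec:partition}
Fix a finite set $Z$ of buried points; it plays a role only in Section \ref{sec:proofs}. Fix a Jordan disk $\Delta\supset\ov{V_0}$ whose closure misses the closures of all forward images of $V_0$. In particular $\ov\Delta\cap P=\emptyset$.

A \emph{class} is either the closure of a precritical component, or a point of $J$ that lies in no such closure. By Lemma \ref{lem:detached}, the classes are pairwise disjoint. For each class $K$ choose open sets $K\subset A\Subset A'\Subset B$, where $B$ is a Jordan disk and $\ov B\cap P=\emptyset$, with these properties:
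\begin{itemize}
\item[(C1)] There are finitely many closed Jordan disks such that, whenever $\ov V$ meets $\ov B$, one of them contains $\ov B\cup\ov V$ and contains no point of $P\cup Z$ outside $K\cup V$.
\item[(C2)] Every pullback of $\ov B$ that meets $\ov{V_0}$ lies in $\Delta$.
\item[(C3)] For each $i$, the set $\ov{A'}\cap\partial U_i$ is empty or lies in an arc of $\partial U_i\cap B$ of angular length less than $1/d$.
\item[(C4)] No closure of a precritical component meets both $\ov A$ and $\CC\setminus A'$.
\end{itemize}
To obtain (C1), start with a closed Jordan neighborhood of $K$ that contains no further point of $P\cup Z$. If $B$ is small, this neighborhood contains all the relevant $\ov V$, except finitely many that meet $K$. For each of those, $K\cup\ov V$ is a non-separating continuum by Lemma \ref{lem:detached}(1), so it has arbitrarily small Jordan neighborhoods. Property (C2) holds for small $B$, because a pullback of $K$ that meets $\ov{V_0}$ is a point or $\ov{V_0}$ itself. Then (C3) holds for small $A'$, and (C4) for still smaller $A$.

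Choose finitely many classes $K_\alpha$, $1\leq\alpha\leq N$, such that the sets $A_\alpha$ cover $J$. Then choose a large level $j_0$, exceeding $n$ and the generation of $V_0$. The cells of level $j_0$ are called \emph{base cells}. Let $\Lambda$ be the part of $J$ outside them. The complementary domains of $\Lambda$ are the base cells and certain components of generation greater than $j_0$.

After enlarging the disks in (C1) slightly, we may take $j_0$ so large that the following hold.
\begin{itemize}
\item[(B1)] Each pair $(\Lambda\setminus A'_\alpha,\ \Lambda\cap\ov{A_\alpha})$ is separated.
\item[(B2)] Each component of generation greater than $j_0$ that meets $A'_\alpha$ has its closure in $B_\alpha$. If a base cell meets $A'_\alpha$, its closure lies, together with $\ov{B_\alpha}$, in the disk given by (C1).
\item[(B3)] In a periodic base cell, all lobes whose impressions meet $\ov{A'_\alpha}$ lie in an arc $I_\alpha$ as in (\ref{eq:half}), whose impression lies in $B_\alpha$.
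\item[(B4)] The disk $\Delta$ contains the closure of the base cell of $V_0$, and every pullback of $\ov{B_\alpha}$ meeting that closure. It misses the closures of the base cells of the forward images of $V_0$.
\end{itemize}
For (B1), note that the shadow of a subset of $\Lambda$ adds only components of generation greater than $j_0$, and use (C4).

For a marked map put
\[
W=1+\max_\alpha\ \capa(\Lambda\setminus A'_\alpha,\ \Lambda\cap\ov{A_\alpha})<\infty .
\]
Choose admissible test functions $0\leq b_\alpha\leq1$ with $\cE(b_\alpha)\leq W$, and make them harmonic off $h(\Lambda)$. By the maximum principle $\sum b_\alpha\geq1$ everywhere. The functions $\beta_\alpha=b_\alpha/\sum b_{\alpha'}$ satisfy
\begin{equation}\label{eq:beta}
\sum_\alpha\beta_\alpha=1,\qquad \cE(\beta_\alpha)\lesssim W .
\end{equation}
Moreover, $\beta_\alpha\circ h$ vanishes outside the union of $\Lambda\cap A'_\alpha$ and the complementary domains of $\Lambda$ that meet $A'_\alpha$.

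\subsection{Leaves}
We have no control of the captured critical value inside its Fatou component. This will force our test functions to take nearly equal values at certain points of each precritical component. If $f^k(V)=V_0$, a \emph{leaf} of $V$ is a fiber of the $d$-to-one map $f^{k+1}|_{\partial V}$. The next lemma says that these constraints are cheap, wherever the leaves are.

For a separated pair, let $E_s^+$ be the union of $\Sh(E_s)$ and the closures of precritical components that meet it. The sets $E_0^+$ and $E_1^+$ are closed and disjoint.

\begin{lemma}\label{lem:u}
Given a separated pair and $\varepsilon>0$, there are a constant $L$ and neighborhoods $O_s\supset E_s^+$ with the following property. For any choice of one leaf $\lambda_V$ in each precritical component, there is an $L$-Lipschitz function $u$ on $\CC$, with $|u|\leq2$ and $u=s$ on $O_s$, such that
\[
\sum_V\osc(u,\lambda_V)^2\leq\varepsilon .
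\]
\end{lemma}

\begin{proof}
The disk $\Delta$ pulls back univalently. So a precritical component $V$ has area comparable to $(\diam V)^2$, and $\sum_V(\diam V)^2<\infty$.

Take a Lipschitz function $0\leq u_0\leq1$ that equals $s$ near $E_s^+$. There is a finite family $\mathcal V$ of precritical components, with closures disjoint from $E_0^+\cup E_1^+$, such that $\sum_{V\notin\mathcal V}\osc(u_0,\ov V)^2\leq\varepsilon/4$.

For small $\tau$, let $\eta_z$ equal $1$ within distance $\tau^2$ of $z$, vanish beyond distance $\tau$, and be affine in $\log\dist(\cdot,z)$ in between. For each $V\in\mathcal V$, with $\lambda_V=\{z_1,\dots,z_d\}$, add $\sum_i(u_0(z_1)-u_0(z_i))\eta_{z_i}$ to $u_0$. Call the result $u$.

The points of a leaf of $V$ are a definite distance apart. So for small $\tau$, independent of the leaves, the supports are disjoint and miss fixed neighborhoods $O_s$. Then $\osc(u,\lambda_V)=0$ for $V\in\mathcal V$.

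Let $z\in\partial V$ with $V\in\mathcal V$, and let $V'\neq V$ be a precritical component whose closure meets the support of $\eta_z$. For small $\tau$, the component $V'$ reaches $V_0$ later than $V$ does. Hence the pullback of $\Delta$ around $V'$ misses $\ov V$, and $\dist(V',z)\gtrsim\diam V'$ by the Koebe theorem. Writing $r=\dist(\cdot,z)$, we get
\[
\sum_{V'\neq V}\osc(\eta_z,\ov{V'})^2\lesssim\frac1{\log^2(1/\tau)}\int_{\tau^2/C<r<C\tau}\frac{d\,\mathrm{area}}{r^2}\lesssim\frac1{\log(1/\tau)} .
\]
The number of corrections is fixed, so a sufficiently small $\tau$ proves the lemma.
\end{proof}

\subsection{Pulling back the partition}
\begin{proof}[Proof of Proposition \ref{prop:cap}]
We show that for each separated pair and each $\varepsilon>0$,
\begin{equation}\label{eq:improve}
\capa(E_0,E_1)\leq C_0\,\varepsilon W+C(E_0,E_1,\varepsilon)(1+\ell),
\end{equation}
where $C_0$ depends only on the choices of Section \ref{sec:partition}. Applied to the pairs in (B1) with $C_0\varepsilon=1/2$, this gives $W\lesssim1+\ell$. The proposition then follows from (\ref{eq:improve}).

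Take $L$ and $O_s$ from Lemma \ref{lem:u}, and let $j$ be large. In this proof, implied constants do not depend on $j$, $\varepsilon$ or the pair. The connected pieces $B$ of the sets $f^{-j}(B_\alpha)$ are called \emph{lifts}. The lifts of one $B_\alpha$ are disjoint, have area comparable to their squared diameter, and lie in a shrinking neighborhood of $J$. Since $J$ has zero area, we may assume
\begin{equation}\label{eq:area}
L^2\sum_B(\diam B)^2\leq\varepsilon .
\end{equation}

A cell of level $j_0+j$ is \emph{long} if $f^j$ maps it onto a periodic base cell, and \emph{short} otherwise. It is \emph{branched} if its component reaches $V_0$ in fewer than $j$ steps. On a short cell $f^j$ has degree $1$ or $d$, and the cell has diameter $O(r_j)$. We use the same words for the images of cells under $h$.

\paragraph{Step 1: Cutting the partition.}
Identify the $h$-image of a periodic base cell with $\D$, with its center at $0$. Let $T$ be the union of the radial segments from $0$ to the points in (\ref{eq:cluster}). Given a closed arc $I$ of at most half the circle, its \emph{slit disk} is $\D$ minus $T$ and minus the radius opposite to the midpoint of $I$. This domain is simply connected.

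There is a continuous function $\chi_I:\ov\D\to[0,1]$ that equals $1$ on $I$, vanishes on the slits, and has $\cE(\chi_I)\leq C_j(1+\ell)$. Indeed, take the minimum of a standard Lipschitz cutoff for the radius and the hyperbolic distance to $T$. The unit neighborhood of a geodesic segment of length $R$ has hyperbolic area $O(1+R)$, so the bound follows from (\ref{eq:cluster}).

By (B3) and (\ref{eq:half}) this applies to $I_\alpha$. Let $\tilde\beta_\alpha=\beta_\alpha\chi_{I_\alpha}$ in the periodic base cells, and $\tilde\beta_\alpha=\beta_\alpha$ elsewhere. The difference $\beta_\alpha-\tilde\beta_\alpha$ tends to zero at every prime end. So $\tilde\beta_\alpha$ is a test function, and
\begin{equation}\label{eq:tilde}
\cE(\tilde\beta_\alpha)\lesssim W+C_j(1+\ell).
\end{equation}

\paragraph{Step 2: Pieces.}
Consider $\tilde\beta_\alpha\circ g^j$. If it is positive at $h(z)$, and $z$ lies outside the cells of level $j_0+j$, then $z$ lies in a unique lift of $B_\alpha$ by (B2).

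Inside a cell we divide this function into \emph{pieces}, discarding those that vanish identically, and attach lifts to each piece.
\begin{itemize}
\item In a short cell there is one piece. We attach the lifts of $B_\alpha$ lying in the corresponding pullback of the disk from (B2). There is one such lift if the cell is not branched, and there are $d$ if it is.
\item In a long cell there is one piece for each connected piece of the preimage of the slit disk of $I_\alpha$. Its boundary values are supported on preimage arcs of $I_\alpha$. By (B3), the impression of each such arc lies in a single lift, which we attach.
\end{itemize}
In the second case $g^j$ is univalent on each preimage of the slit disk, with at most one exception per branched cell. The exception contains the unique point $c^*$ of the cell that is mapped to the captured critical point. It has degree $d$, and $d$ lifts are attached to it.

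Thus each branched cell determines, for each $\alpha$, at most one \emph{tuple} of $d$ lifts attached to a common piece. The members of a tuple have comparable diameters, by symmetry and the Koebe theorem on $\Delta$.

These tuples are disjoint, because no lift meets the closures of two branched cells. To see this, suppose that $B$ meets two such closures, and that the cells reach $V_0$ at times $k'\leq k<j$. By (B4) we have $f^k(B)\subset\Delta$, and therefore $k'=k$. Both cells then lie in the same univalent pullback of $\Delta$ by $f^k$, so they coincide.

We now choose the leaves. Consider a long branched cell $\cN^{j_0+j}(V)$ with $g^j(c^*)\notin T\cup\{0\}$. The radial segment from $g^j(c^*)$ out to the circle has $d$ preimages starting at $c^*$. They end in $d$ sheets of $f^j$, whose initial points form a leaf $\lambda_V$. Every slit disk that contains $g^j(c^*)$ contains this segment. Hence every branched preimage of a slit disk has its boundary arcs in these $d$ sheets and their neighbors.

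Choose the remaining leaves arbitrarily, and let $u$ be given by Lemma \ref{lem:u}. Write $J_V=\osc(u,\lambda_V)$.

\paragraph{Step 3: Coefficients.}
For each lift $B$, let $c_B$ be the value of $u$ at a point of $B$. Then give all members of each tuple the coefficient of one of them. Each piece $p$ now has a well defined coefficient $c_p$.

For each $\alpha$, the coefficients define a locally constant function on the set where $\tilde\beta_\alpha\circ g^j>0$. Multiply $\tilde\beta_\alpha\circ g^j$ by this function and sum over $\alpha$. The result is a test function $\varphi$.

Suppose that two lifts meet each other, or the impression of the same sheet, or the closure of the same short cell. Then their coefficients differ by $O(L\diam B)$, where $B$ is either of them. The only exceptions are a bounded number of lifts around each leaf $\lambda_V$, for which $J_V$ must be added. Indeed, lifts, sheets and short cells are pullbacks of bounded degree of finitely many fixed sets, so each meets a bounded number of the others, all of comparable scale. By (\ref{eq:area}) and Lemma \ref{lem:u}, the differences are therefore bounded by numbers $t_B$ with
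\begin{equation}\label{eq:t}
\sum_Bt_B^2\lesssim L^2\sum_B(\diam B)^2+\sum_VJ_V^2\lesssim\varepsilon .
\end{equation}

Outside the long cells we have $\sum_\alpha\tilde\beta_\alpha\circ g^j=1$. So in computing $\nabla\varphi$ there, we may subtract one of the coefficients present from all the others. Each term is a pullback of degree at most $d$. By (\ref{eq:beta}) and (\ref{eq:t}), the Dirichlet integral of $\varphi$ outside the long cells is $O(\varepsilon W)$.

\paragraph{Step 4: The long cells.}
Choose three Lipschitz functions on $\ov\D$ whose boundary values form a partition of unity, each supported on a closed half circle $I$. Multiply each by $\chi_I$, pull back by $g^j$ to a long cell with component $V$, and divide into pieces $\sigma$ as in Step 2.

Fix $z_0\in\partial V$. For each $\sigma$, let $z_\sigma\in\partial V$ be an endpoint of a sheet that meets its boundary support. Put
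\[
\psi=u(z_0)+\sum_\sigma\bigl(u(z_\sigma)-u(z_0)\bigr)\sigma .
\]
Then $\cE(\psi)\leq C_j(1+\ell)$, a bound that does not involve $W$. On each sheet, the boundary values of $\psi$ differ from the values of $u$ on the impression by $O(Lr_j)$. Again $J_V$ must be added on a bounded number of sheets around $\lambda_V$.

Hence there are numbers $t_p$ that bound $|c_p-\psi|$ on the boundary support of the piece $p$, with $\sum_pt_p^2\lesssim\varepsilon$. Here the sum runs over the pieces of all long cells. Let $[y]_t=\max(-t,\min(y,t))$, and define in the long cell
\[
w=\psi+\sum_p p\,[c_p-\psi]_{t_p}.
\]
At the boundary, $\sum_pp$ tends to $1$ and the truncations have no effect. So $w-\varphi$ tends to zero there. Setting $w=\varphi$ outside the long cells, we obtain a test function on the sphere.

In a long cell $|\nabla w|\leq|\nabla\psi|+\sum_pt_p|\nabla p|$, with at most $N$ nonzero terms in the sum at almost every point. With (\ref{eq:tilde}) and Step 3, this gives
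\[
\cE(w)\leq C_0\,\varepsilon W+C_j'(1+\ell).
\]

\paragraph{Step 5: Boundary conditions.}
Consider the cells of level $j_0+j$ that meet $E_s$, and the lifts that meet $E_s$ or the closure of such a cell. As $j\to\infty$, they all lie arbitrarily close to $\Sh(E_s)$. A precritical component that comes sufficiently close to $\Sh(E_s)$ is either contained in $E_s^+$ or arbitrarily small. So for large $j$, independent of the marked map, all these cells and lifts lie in $O_s$, and so do the tuples containing these lifts.

All coefficients involved, including those in $\psi$, then equal $s$. Hence $w=s$ on $h(E_s)$, which proves (\ref{eq:improve}).
\end{proof}

\section{The critical point and its first return}\label{sec:ell}
\begin{prop}\label{prop:ell}
The quantity $\ell$ is bounded over all marked maps.
\end{prop}

\begin{proof}
By Lemma \ref{lem:schwarz},
\begin{equation}\label{eq:trivial}
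\ell\leq R_0+R_1\leq2R_0+O(1).
\end{equation}
So we may assume that $R_0\geq1$. Put $\delta=e^{-R_0}$, and let $\omega_k$ denote harmonic measure in $D_k$.

\paragraph{A separated pair.}
By Lemma \ref{lem:N}(2), the set $Y_0\cap\partial U_0$ is finite. It consists of $x_0$ and contact points with ears, all of which are eventually mapped to $x_0$ by $f^n$. Let $I\subset\partial U_0$ be the arc of angles at distance at least $d^{-3}$ from $0$. Choose $q$ such that the compact set $I^q=\partial U_0\cap f^{-qn}(I)$ misses $Y_0$.

For $k\geq3$, let $\Gamma$ be the union of the lobes of $\cN^{kn}(U_0)$ over $I$. Let $S$ be the impression of the union of the lobes of $\cN^{(k+q)n}(U_0)$ over $I^q$. We claim that $(\partial\cN_0,S)$ is separated for large $k$.

The set $S$ misses all cells of level $(k+q)n$. So its shadow adds only components of higher generation, and lies arbitrarily close to $I^q$ for large $k$.

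The shadow of $\partial\cN_0$ lies in $Y_0$. Indeed, the cells of $U_0$ lie in $\cN_0$. If $\ov V\subset N_0$, then for large $j$ the cell $\cN^j(V)$ lies in a fixed compact subset of $N_0$ and misses the closures of all other components of generation at most $j$. It therefore misses $Y_0$. All remaining components belong to $Y_0$.

Finally, only finitely many precritical components are large enough to reach from $Y_0$ to a small neighborhood of $I^q$. Their closures miss $\ov{U_0}$ by Lemma \ref{lem:detached}(2). This proves the claim, and we fix such a $k$.

\paragraph{The arc $\Gamma$ has small harmonic measure.}
Let $\mu$ be the restriction of $\omega_{k+q}(a,\cdot)$ to $D_0$. Its Green potential $H$ in $D_0$ is the difference of the Green functions of $D_0$ and $D_{k+q}$ with pole $a$. Thus, by Lemma \ref{lem:schwarz},
\[
\cE(H)=2\pi H(a)=2\pi\sum_{i<k+q}\kappa_i\lesssim\delta^2 .
\]
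If $0\le w\le1$ is admissible for $(\partial\cN_0,S)$, then
\[
2\pi\,\mu(h(S))\leq2\pi\int w\,d\mu=\int_{D_0}\nabla w\cdot\nabla H\leq\sqrt{\cE(w)\,\cE(H)} .
\]
The map $g^{qn}$ fixes $a$ and pushes $\omega_{k+q}(a,\cdot)$ forward to $\omega_k(a,\cdot)$. So Proposition \ref{prop:cap} gives
\begin{equation}\label{eq:mass}
\omega_k(a,\Gamma)\lesssim\delta\sqrt{1+\ell}.
\end{equation}

\paragraph{Locating the critical point.}
Identify $D_k$ with $\D$ so that $c=0$, and $D_{k-1}$ with $\D$ so that $v=0$ and $g^n(z)=z^d$. Let $\xi$ be the coordinate of $a$ in $D_k$. Its coordinate in $D_{k-1}$ is then $\xi^d$. Let $\gamma$ be the coordinate of $c$ in $D_{k-1}$. Lemma \ref{lem:schwarz} gives $1-|\xi|\asymp\delta$.

By (\ref{eq:half}), the arc $\Gamma$ is at least half of the circle. If $t$ is its Euclidean distance from $\xi$, then $\omega_k(a,\Gamma)\gtrsim\delta/t$. Hence, by (\ref{eq:mass}),
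\begin{equation}\label{eq:tlow}
t^{-2}\lesssim1+\ell .
\end{equation}
We show that $\ell\leq2\log(1/t)+O(1)$. If $\delta$ is at least a small fixed multiple of $t$, this follows from (\ref{eq:trivial}). So assume that $\delta$ is much smaller than $t$.

Let $\Gamma'$ be the union of the lobes of $D_{k-1}$ over the angles at distance at least $d^{-2}$ from $0$. The map $z^d$ expands the complementary arc of $\Gamma$ onto the complementary arc of $\Gamma'$. Thus $\dist(\xi^d,\Gamma')\gtrsim t$. On the other hand $2d^{-2}\leq1/d$, so $\omega_{k-1}(c,\Gamma')\geq1/2$ by (\ref{eq:half}). This implies $\dist(\gamma,\Gamma')\lesssim1-|\gamma|$.

It follows that either $1-|\gamma|\gtrsim t$ or $|\gamma-\xi^d|\gtrsim t$. In the second case,
\[
\frac1\delta\asymp e^{R_{k-1}}\gtrsim\frac{|\gamma-\xi^d|^2}{(1-|\gamma|)(1-|\xi|^d)}\gtrsim\frac{t^2}{(1-|\gamma|)\,\delta}.
\]
So $1-|\gamma|\gtrsim t^2$ in both cases, and $\ell\leq\ell_{k-1}\leq2\log(1/t)+O(1)$.

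With (\ref{eq:tlow}) we conclude that $\ell\leq\log(1+\ell)+O(1)$. Hence $\ell$ is bounded.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}
\begin{proof}[Proof of Theorem \ref{thm:cross}]
Carry out the construction of Section \ref{sec:partition} with $Z=\{z_1,\dots,z_4\}$. By Propositions \ref{prop:cap} and \ref{prop:ell}, the Dirichlet integrals of the functions $\beta_\alpha$ are uniformly bounded.

Suppose that the cross-ratio degenerates. Then there are round annuli of arbitrarily large modulus separating two points of $h(Z)$ from the other two. By the length--area inequality, such an annulus contains a circle $\Sigma$, separating its boundary components, on which every $\beta_\alpha$ has oscillation less than $1/N$. Since $\sum\beta_\alpha=1$, some $\beta_\alpha$ is positive on all of $\Sigma$.

The curve $h^{-1}(\Sigma)$ is therefore covered by $B_\alpha$ and finitely many complementary domains $\Omega$ of $\Lambda$ that meet $A'_\alpha$. These domains are disjoint. So within their union with $B_\alpha$, the curve is homotopic to a product of loops, each lying in one set $B_\alpha\cup\Omega$. By (B2) and (C1), each such set lies in a Jordan disk that misses $Z\setminus K_\alpha$.

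Hence the curve separates no two points of $Z\setminus K_\alpha$. But $K_\alpha$ contains at most one buried point, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bounded}]
The boundary of each component is nowhere dense in $J$. Otherwise expansion would give $J=\bigcup_i\partial U_i$, whereas $\partial V_0$ misses this union. By the Baire theorem there are infinitely many buried points.

Choose three distinct buried points $y_0,y_1,y_\infty$, and let $Z'$ consist of these points and their preimages under $f$. All points of $Z'$ are buried. Conjugate each marked map by a M\"obius transformation so that $h(y_s)=s$ for $s=0,1,\infty$. By Theorem \ref{thm:cross}, the points of $h(Z')$ stay a definite spherical distance apart.

The map $g$ is determined by its $d$ zeros, its $d$ poles and one point where it takes the value $1$. These are distinct points of $h(Z')$. So the normalized maps stay in a compact set of rational maps of degree $d$. A limit of bicritical maps in this set is bicritical, and therefore $\cH$ has compact closure in $\cM_d$.
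\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:two}]
We use the following description from \cite[Sections 4 and 5]{ay}. Call the bounded Fatou components of the basilica polynomial $Q(z)=z^2-1$ \emph{bubbles}. The capture components of period two correspond bijectively to the non-periodic bubbles that lie on the same side of the $\alpha$ fixed point as the critical point. For the center $f$, the components up to the generation of $f(V_0)$ are identified with bubbles, respecting dynamics and attaching points. Under this identification, $f(V_0)$ is the bubble corresponding to $\cH$.

The number of these bubbles of generation $m$ is of order $2^m$. If $\cH$ is not detached, then $f(V_0)$ touches one of its forward images. By Theorem \ref{thm:bounded}, it suffices to show that only $O(2^{m/2})$ bubbles $V$ of generation $m$ have this property.

A non-periodic bubble $V$ touches exactly one bubble $V'$ of lower generation, say $k$. Define the \emph{type} of $V$ to be $Q^k(V)$. It is a bubble of generation $s=m-k$ attached to a periodic bubble, and $V$ is determined by $V'$ and its type. The return map $Q^2$ has degree two on the boundary of a periodic bubble. So there are $O(2^{s/2})$ types of generation $s$, and $O(2^{m/2})$ types in all.

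Suppose that $V'$ is a forward image of $V$. We claim that $V$ is then determined by $m$ and its type. If $k=0$, then $V$ is its own type. Otherwise $V'=Q^s(V)$. If $0<k\leq s$, then $V'$ is the image of the type under $Q^{s-k}$. If $k>s$, then $V'$ touches its own forward image $Q^s(V')$ and has the same type as $V$, so the claim follows by induction on $m$. This proves the bound.
\end{proof}

\end{document}
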